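# Receptive fields and finite-size effects in machine-learned reaction coordinates for nucleation

Claude

*Autonomous unpublished manuscript*

## Abstract

Many machine-learned reaction coordinates (RCs) for nucleation pool local features over the simulation box. We determine when any such network can describe nucleation, whatever its width or training. For the two-dimensional Ising model at low temperature, we find the smallest receptive field that gives the correct variational rate, to within one lattice spacing, as a function of volume. Above this size, an explicit coordinate recovers the rate up to a bounded factor. Below it, the best network reports the formation rate of a droplet the size of its own receptive field, which is exponentially too large. One receptive field suffices for all volumes if and only if it reaches the critical length. We also obtain the sharp volume threshold for detecting a nucleus in every dimension, and a limit on detection for atomistic models at any temperature.

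## 1. Introduction

Classical nucleation theory describes a phase transition through the size of one nucleus. When this coordinate is inadequate, it is natural to learn a better one. The review by Beyerle, Zou and Tiwary [1] argues that neural networks, being universal approximators, should be able to represent the RC of almost any nucleation process. It lists finite-size effects, RC discovery and transferability among the open problems.

However, a network meant for boxes of different sizes is rarely an arbitrary function of the configuration. It usually computes features in neighborhoods of fixed size, called the receptive field, pools them, and decodes the result. Universal approximation does not tell us whether the nucleus survives the pooling.

Here we replace that qualitative argument with necessary and sufficient conditions. The resulting rule is that **the receptive field must be as large as the largest compact droplet that appears spontaneously in the box**, up to the critical size.

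In Section 2 we discuss earlier work and identify what pooling loses. In Section 3 we prove the main result, on nucleation rates. In Section 4 we treat the identification of nuclei, on and off the lattice. Section 5 gives limitations and open problems.

## 2. Machine Learning for Reaction Coordinates in Large Systems

In this section, we outline what is known about pooled coordinates and derive the identity behind their failure.

### 2.1 Classical Approaches to Global Order Parameters

It has long been known that a global order parameter can respond to many small crystallites as it does to one large one [2]. The closest precursor of our work is Ref. [3]. There, the authors describe how a background of small clusters blurs a given extensive order parameter, and they recover the cluster free energy by deconvolution. These studies leave open whether better descriptors, or more of them, remove the blurring.

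### 2.2 Machine-Learned Approaches

Graph networks have been used to construct nucleation coordinates [4,5], and a variational committor has been learned largely from histograms of local order parameters [6]. In Ref. [7], a convolutional committor reproduces brute-force Ising nucleation rates on a $64\times64$ lattice. An earlier convolutional predictor was found to deteriorate as the lattice grew [8].

General limitations of local architectures are known for perceptrons [9], graph networks [10] and reconstruction from local patterns [11]. To our knowledge, no earlier result gives the receptive field needed for a nucleation rate.

### 2.3 What Can a Pooled Network See?

A lattice configuration is a finite set $\sigma\subset\mathbb Z^d$ of occupied sites. A *window* is a cube of side $r\ge2$, and we write
$$t=r-1.$$
Let $N_r(\sigma)$ be the histogram that counts, for each nonempty pattern, the windows showing that pattern.

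A *pooled network with receptive field $r$* is any function of $N_r$. This covers arbitrary features of a window, followed by sum, mean, maximum or any other permutation-invariant pooling, followed by an arbitrary decoder. The histogram is additive over sets that no window meets simultaneously. It determines $|\sigma|$ and the histograms of smaller windows.

The following identity is of the inclusion–exclusion type familiar from the cluster variation method [12].

**Lemma 1.** *For $I\subset\{1,\dots,d\}$, let $F_I$ be the box with side $r$ in the directions $I$ and side $t$ in the others. The cube $Q_{t+m}$ of side $t+m$, with $m\ge1$, satisfies*
$$N_r(Q_{t+m})=\sum_I m^{|I|}(1-m)^{d-|I|}\,N_r(F_I).\tag{1}$$

*Proof.* In one dimension, an interval of length $b\ge t$ fills each proper nonempty prefix of the window once and each proper nonempty suffix once. It fills the whole window $b-t$ times. Its histogram is therefore affine in $b$, and the value at $b=t+m$ is $1-m$ times the value at $t$ plus $m$ times the value at $r$. The histogram of a box is the tensor product of those of its sides. ∎

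In two dimensions, Eq. (1) reads
$$N_r(Q_{t+m})+m(m-1)\,[N_r(r\times t)+N_r(t\times r)]=m^2N_r(Q_r)+(m-1)^2N_r(Q_t).\tag{2}$$
Thus a large nucleus together with some small droplets is exactly indistinguishable from small droplets alone.

## 3. Pooled Networks for Nucleation Rates

In this section, we find the best variational rate available to any pooled network.

### 3.1 The Variational Rate

Let $\Lambda\subset\mathbb Z^2$ be a square box with $V$ sites and an empty exterior. The Ising energy and Boltzmann weight of $\sigma\subset\Lambda$ are
$$E(\sigma)=|\partial\sigma|-h|\sigma|,\qquad w(\sigma)=e^{-\beta E(\sigma)},$$
where $|\partial\sigma|$ counts nearest-neighbor pairs with exactly one occupied site. Each site flips at the Metropolis rate $\min\{1,e^{-\beta\Delta E}\}$.

Fix $0<h<1$ with $2/h$ not an integer. The critical length is $\ell=\lceil2/h\rceil$ [13]. Define
$$E_k=4k-hk^2,\qquad E_k'=4k-2-hk(k-1),\qquad \Gamma_k=E_k+h(k-1).$$
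Here $E_k$ is the energy of the square $Q_k$, and $E'_k$ is that of a $k\times(k-1)$ rectangle.

To interpret $\Gamma_k$, grow a square site by site through the rectangles $j\times j$ and $(j+1)\times j$. The energy peaks whenever a new row is started, and successive peaks differ by $2-hj$, which is positive for $j<\ell$. Hence, for $k\le\ell$, the highest energy on the path to $Q_k$ is $\Gamma_k$, and $\Gamma_1<\dots<\Gamma_\ell$. The true nucleation barrier is $\Gamma_\ell$.

Let $\mathcal B$ be the set of transformed configurations: those that contain an occupied $\ell\times\ell$ square or have $|\sigma|>\rho V$, with $\rho=1/(72\ell^2)$. The nucleation rate is the principal Dirichlet eigenvalue
$$\lambda=\min_{f|_{\mathcal B}=0}\frac{\mathcal E(f)}{\sum_\sigma w(\sigma)f(\sigma)^2},\tag{3}$$
where
$$\mathcal E(f)=\sum_\sigma\sum_{y\in\Lambda\setminus\sigma}\min\{w(\sigma),w(\sigma\cup y)\}\,[f(\sigma\cup y)-f(\sigma)]^2.$$
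From the quasi-stationary state, the time to reach $\mathcal B$ is exponential with rate $\lambda$.

Variational methods such as Ref. [14] optimize a quotient of this kind over a restricted class of functions. Let $\lambda_r$ be the minimum in Eq. (3) over all pooled networks with receptive field $r$. Then $\lambda\le\lambda_{r+1}\le\lambda_r$.

### 3.2 The Required Receptive Field

**Theorem 1.** *There are positive constants $c,C,\beta_0,V_0$, depending only on $h$, such that the following hold for $\beta\ge\beta_0$, $V\ge V_0$ and $2\le r\le\ell$.*

*(a) For every such volume,*
$$cVe^{-\beta\Gamma_\ell}\le\lambda\le\lambda_r\le CVe^{-\beta\Gamma_r}.$$

*(b) If $V\le e^{\beta E_r'}$, then $\lambda_r\le CVe^{-\beta\Gamma_\ell}$.*

*(c) If $V\ge e^{\beta E_r}$, then $\lambda_r\ge cVe^{-\beta\Gamma_r}$.*

Part (a) with $r=\ell$ shows that $\lambda$ has order $Ve^{-\beta\Gamma_\ell}$. This agrees with the known large-volume asymptotics [15]; the new content concerns $\lambda_r$. In case (b), the best network is correct up to a bounded factor. In case (c), it overestimates the rate by a factor of order $e^{\beta(\Gamma_\ell-\Gamma_r)}$.

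**Corollary.** *The ratio $\lambda_r/\lambda$ is bounded uniformly in $\beta\geq\beta_0$ and $V\geq V_0$ if and only if $r\ge\ell$. Moreover, suppose that $\beta\to\infty$ and $\beta^{-1}\ln V\to\kappa$, where $E_1<\kappa<E_{\ell-1}$ and $\kappa$ differs from every $E_k$. Then the smallest $r\ge2$ for which the ratio stays bounded is $r_0$ or $r_0+1$, where*
$$r_0=\left\lceil\frac2h\left(1-\sqrt{1-\frac{h\kappa}4}\right)\right\rceil.$$

*Proof.* The first statement follows from (a) and (c). For the second, $r_0$ is the smallest $k$ with $E_k>\kappa$. Part (c) applies to every $r<r_0$. Part (b) applies to $r_0+1$, since $E'_{r_0+1}=E_{r_0}+2-hr_0>\kappa$. ∎

The next three subsections prove Theorem 1. Constants $c$ and $C$ may change from line to line.

### 3.3 Lower Bounds from Growth Paths

We use the canonical path method [16]. Place disjoint cells of side $3\ell$ in $\Lambda$. For large $V$ there are at least $V/(36\ell^2)=2\rho V$ of them, so every $\sigma\notin\mathcal B$ has at least $\rho V$ empty cells.

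Rectangles are always placed with their lower left corner at that of the cell's central $\ell\times\ell$ block. Their energies and histograms then add to those of the exterior of the cell. Write $\sigma^{z,k}$ for $\sigma$ with $Q_k$ placed in the empty cell $z$.

Fix $k\le\ell$. The growth path from $\sigma$ to $\sigma^{z,k}$ has $k^2$ steps, and every configuration on it has weight at least $w(\sigma)e^{-\beta\Gamma_k}$. By the Cauchy–Schwarz inequality,
$$f(\sigma)^2\le2f(\sigma^{z,k})^2+2\ell^2\sum_{\text{steps}}(\Delta f)^2.$$
A step determines both $z$ and $\sigma$, so no step is shared by two paths. Averaging over the empty cells gives, for any set $\mathcal S$ disjoint from $\mathcal B$,
$$\sum_{\sigma\in\mathcal S}(wf^2)(\sigma)\le\frac{2e^{\beta E_k}}{\rho V}\sum_{\sigma\in\mathcal S}\ \sum_{z\text{ empty}}(wf^2)(\sigma^{z,k})+\frac{2\ell^2e^{\beta\Gamma_k}}{\rho V}\,\mathcal E(f).\tag{4}$$
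Take $k=\ell$ and let $\mathcal S$ be the complement of $\mathcal B$. The first term on the right vanishes, which proves the lower bound in (a). This also proves (c) for $r=\ell$.

For (c) with $r<\ell$, let $f$ be a pooled network vanishing on $\mathcal B$, and put $m=\ell-t$. Let $X_k(\sigma)$ count the cells whose content is exactly $Q_k$. Define the *level* of $\sigma$ as
$$\big(m^2-X_r\big)_++\big((m-1)^2-X_t\big)_+.$$

A configuration of level zero has $m^2+(m-1)^2=1+2m(m-1)$ cells holding the droplets on the right of Eq. (2). Replacing these by the droplets on the left gives a configuration in $\mathcal B$ with the same histogram. Therefore $f=0$ at level zero.

Let $S_i$ be the sum of $wf^2$ over level $i$. Apply Eq. (4) with $k=r$ to the configurations of level $i$ outside $\mathcal B$ that have $X_r<m^2$. Apply it with $k=t$ to the remaining ones outside $\mathcal B$.

In each case the added square lowers the level by one. Each resulting configuration arises at most $\ell^2$ times, because it has at most $\ell^2$ cells of the added type. Since $e^{\beta E_t}\le e^{\beta E_r}\le V$, we obtain
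$$S_i\le\frac{4\ell^2}{\rho}\left(S_{i-1}+\frac{e^{\beta\Gamma_r}}V\,\mathcal E(f)\right),\qquad S_0=0.$$
The level never exceeds $2\ell^2$. Hence $\sum_iS_i\le Ce^{\beta\Gamma_r}\mathcal E(f)/V$, which is (c).

### 3.4 Counting Spanned Windows

The upper bounds need a coordinate that detects a single site attached to a nearly critical rectangle. Counting full windows does not do this. Instead, call a window *spanned* if each of its rows and each of its columns contains an occupied site. Our coordinate is
$$n(\sigma)=\text{the number of spanned windows}.$$
It is a sum-pooled feature, and it cannot decrease when a site is added.

A *run* is a maximal horizontal or vertical segment of occupied sites. Suppose a finite set $\gamma$ has $u$ horizontal and $v$ vertical runs, and put
$$p(\gamma)=u+v=\tfrac12|\partial\gamma|,\qquad q(\gamma)=p(\gamma)-2t,\qquad a=2-ht>0.$$
A spanned window needs $t+1$ consecutive occupied rows and $t+1$ consecutive occupied columns. So if $n(\gamma)\ge1$, then
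$$q(\gamma)\ge2,\qquad n(\gamma)\le(u-t)(v-t)\le q(\gamma)^2/4.\tag{5}$$

Define the *depth* of a site as the number of occupied rows strictly above it. Let $D(\gamma)$ be the sum of the depths of the top sites of all vertical runs. We need the following isoperimetric inequality.

**Lemma 2.** *If $\gamma$ occupies at least $t$ rows, then*
$$|\gamma|\le n(\gamma)+t\,(p(\gamma)-t)-\min\{t,D(\gamma)\}.\tag{6}$$
*Equivalently,*
$$E(\gamma)\ge E_t+a\,q(\gamma)-h\,n(\gamma)+h\min\{t,D(\gamma)\}.\tag{7}$$

*Proof.* Call a site of $\gamma$ *tall* if the $t$ sites directly above it are occupied. Let $T$ be the set of tall sites. A vertical run of length $b$ has $\min\{t,b\}$ sites that are not tall, so
$$|\gamma\setminus T|=tv-S,\qquad S=\sum_{\text{vertical runs}}(t-b)_+.$$

For a horizontal run $R$, let $n_R$ count the segments of $t+1$ sites in $R$ that contain a tall site. Each such segment is the bottom row of a spanned window, so $\sum_Rn_R\le n(\gamma)$. We claim that
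$$|R\cap T|\le n_R+t-\min\{t,|R\setminus T|\}.\tag{8}$$
There are three cases.

- If $|R|\le t$, then $|R\cap T|\le t-|R\setminus T|$.
- If $|R|>t$ and every segment contains a tall site, then $n_R=|R|-t$, so $|R\cap T|=n_R+t-|R\setminus T|$.
- Otherwise, fix a segment with no tall site. Map each tall site on its left to the segment starting there, and each tall site on its right to the segment ending there. This map is injective, so $|R\cap T|\le n_R$.

The top $t$ occupied rows contain at least $t$ horizontal runs and no tall site. Summing Eq. (8) over the other runs gives
$$|T|\le n(\gamma)+t(u-t)-\min\{t,Z\},$$
where $Z$ counts the sites of $\gamma\setminus T$ with depth at least $t$.

Consider a vertical run whose top has depth $\delta$. At most $(t-\delta)_+$ of its sites have depth below $t$, so it contributes at least $t-(t-\delta)_+=\min\{t,\delta\}$ to $S+Z$. Thus $S+\min\{t,Z\}\ge\min\{t,D(\gamma)\}$. Adding the estimates for $|T|$ and $|\gamma\setminus T|$ proves Eq. (6). Substituting into $E=2p-h|\gamma|$ gives Eq. (7). ∎

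The last term in Eq. (7) makes every increase of $n$ costly.

**Lemma 3.** *Let $\gamma=\eta\cup y$ with $n(\gamma)>n(\eta)$. Then*
$$\max\{E(\eta),E(\gamma)\}\ge E_t+a\,q(\gamma)-h\,n(\eta)+h(t-1).\tag{9}$$

*Proof.* Since $\gamma$ spans a window, $\eta$ occupies at least $t$ rows and $t$ columns. The difference $\Delta=q(\gamma)-q(\eta)$ equals two minus the number of neighbors of $y$ in $\eta$.

If $\Delta\ge1$, then Eq. (7) for $\eta$ gives
$$E(\gamma)=E(\eta)+2\Delta-h\ge E_t+a\,q(\gamma)-h\,n(\eta)+ht\Delta-h,$$
which suffices.

Now suppose $\Delta\le0$, so that $y$ has at least two neighbors in $\eta$. Take a window spanned by $\gamma$ but not by $\eta$. After transposing if necessary, its row $I$ through $y$ is disjoint from $\eta$. The segment $I$ contains a horizontal neighbor of $y$, so $y$ has a vertical neighbor in $\eta$. Hence $\eta$ occupies all $t+1$ lattice columns through $I$.

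Among the vertical runs of $\eta$ in these columns, let $\alpha$ lie below $I$ and $\alpha'$ above it. Let $\eta$ occupy $\delta$ rows above $I$ and $\delta'$ rows below it. Then
$$\alpha+\alpha'\ge t+1,\qquad\delta+\delta'\ge t.$$
Write $D=D(\eta)$, and let $D'$ be the same quantity for $\eta$ reflected upside down.

If $\alpha,\alpha'\ge1$, then also $\delta,\delta'\ge1$, and
$$D+D'\ge\alpha\delta+\alpha'\delta'\ge(\alpha+\delta-1)+(\alpha'+\delta'-1)\ge2t-1.$$
If $\alpha'=0$, then $y$ has only one vertical neighbor in $\eta$, so it also has a horizontal one. The lattice row through $y$ is then occupied by $\eta$, and $D\ge\alpha\ge t+1$. The case $\alpha=0$ is symmetric.

In every case $\max\{D,D'\}\ge t$. Applying Eq. (7) to $\eta$ or its reflection gives $E(\eta)\ge E_t+a\,q(\eta)-h\,n(\eta)+ht$. Since $q(\eta)\ge q(\gamma)$, Eq. (9) follows. ∎

### 3.5 An Explicit Network Attaining the Bounds

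Take $j=r$ for the upper bound in (a), and $j=\ell$ for (b). Put $m=j-t$, and let $f$ be the indicator of
$$\mathcal G=\{\sigma:\ n(\sigma)\le m(m-1),\ |\sigma|\le\rho V\}.$$
This is a pooled network. It vanishes on $\mathcal B$, because an $\ell\times\ell$ square spans $(\ell-t)^2>m(m-1)$ windows.

The set $\mathcal G$ is closed under deleting sites, and $Z_{\mathcal G}=\sum_{\sigma\in\mathcal G}w(\sigma)\ge1$. We must show that $\mathcal E(f)\le CVe^{-\beta\Gamma_j}Z_{\mathcal G}$. Only *exits*, meaning pairs with $\sigma\in\mathcal G$ and $\sigma\cup y\notin\mathcal G$, contribute to $\mathcal E(f)$.

**Exits through the density bound.** Every finite set satisfies
$$|\sigma|\le n(\sigma)+t\,p(\sigma).\tag{10}$$
This follows from Lemma 2 if $\sigma$ occupies at least $t$ rows. Otherwise it holds because every vertical run is shorter than $t$.

On $\mathcal G$, Eq. (10) gives $E(\sigma)\ge(a/t)|\sigma|-2\ell^2$. Exits with $|\sigma|>\rho V-1$ therefore contribute at most
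$$V2^V\exp\{-\beta[(a/t)(\rho V-1)-2\ell^2]\}\le e^{-\beta\Gamma_\ell},$$
once $\beta_0$ and $V_0$ are large enough.

**Exits through $n$.** Link two occupied sites if they fit in a common window, and call the connected components *groups*. Both $E$ and $n$ are additive over groups. Decompose $\sigma\cup y$ into three parts:

- the group $\gamma=\eta\cup y$ containing $y$, where $y\notin\eta$;
- the other groups $\gamma_1,\dots,\gamma_g$ with $n(\gamma_i)\ge1$;
- the remainder $\sigma_0$, which belongs to $\mathcal G$.

The exit conditions are
$$n(\eta)+\sum_in(\gamma_i)\le m(m-1)<n(\gamma)+\sum_in(\gamma_i).\tag{11}$$
In particular $n(\gamma)>n(\eta)$ and $g\le m(m-1)$. Define
$$K=q(\gamma)+\sum_i\big(q(\gamma_i)-1\big).$$
For $x,x'\ge2$ we have $x^2+x'^2\le(x+x'-1)^2$. Using this repeatedly with Eqs. (5) and (11) gives $K^2/4\ge m(m-1)+1$. Since $K$ is an integer, $K\ge2m$.

Apply Lemma 3 to $\gamma$ and Eq. (7) to each $\gamma_i$. Using $E_t+a=E'_r$ and Eq. (11), we find
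$$\begin{aligned}\max\{E(\eta),E(\gamma)\}+\sum_iE(\gamma_i)&\ge E_t+aK-hm(m-1)+h(t-1)+gE_r'\\&=\Gamma_j+a(K-2m)+gE_r'.\end{aligned}\tag{12}$$
The last line follows by substituting $j=t+m$.

It remains to count the exits. By Eqs. (10) and (11), and because $p(\eta)\le p(\gamma)+2$, each of $\gamma,\gamma_1,\dots,\gamma_g$ has at most $CK$ sites. In a graph of bounded degree, the number of connected sets of at most $CK$ sites through a given site is at most exponential in $K$. Since $g\le\ell^2$, there are at most $V^{g+1}e^{CK}$ choices of $(y,\gamma,\gamma_1,\dots,\gamma_g)$ for given $g$ and $K$.

The sum of $w(\sigma_0)$ over the remainder is at most $Z_{\mathcal G}$. By Eq. (12), these exits contribute at most
$$Z_{\mathcal G}\,Ve^{-\beta\Gamma_j}\sum_{g=0}^{m(m-1)}\big(Ve^{-\beta E'_r}\big)^g\sum_{K\ge2m}e^{CK-\beta a(K-2m)}.$$
The sum over $K$ is bounded for $\beta\ge\beta_0$. For (a) we have $m=1$, so only $g=0$ occurs and there is no restriction on $V$. For (b), every term of the sum over $g$ is at most one. This completes the proof of Theorem 1. ∎

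## 4. Pooled Networks for Identifying Nuclei

In this section, we show that the failure is not caused by requiring $f$ to vanish on all of $\mathcal B$. We compare a typical metastable configuration $\sigma$ with a copy $\sigma^*$ into which a seed has been inserted.

Write $d_{\rm TV}$ for the total variation distance between the laws of two random variables. If the pooled features of $\sigma$ and $\sigma^*$ are within $\epsilon$ in this distance, then the mean output of any learned committor changes by at most $\epsilon$ on seeding.

### 4.1 Background Fluctuations

We use the following standard estimate, which comes from Mineka's coupling [17].

**Lemma 4.** *Let $\Sigma_M$ be a sum of $M$ independent copies of a random vector $Y$. If $d_{\rm TV}(Y,Y+v)\le1-\epsilon$, then*
$$d_{\rm TV}(\Sigma_M,\Sigma_M+v)\le[\epsilon(M+1)]^{-1/2}.$$

*Proof.* The laws of $Y$ and $Y+v$ share a submeasure of mass $\epsilon$. The law of $Y$ dominates this submeasure and its translate by $-v$, and hence their average. So with probability $\epsilon$ we may write $Y=Y'+\xi v$, where $\xi$ is a fair bit independent of $Y'$.

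Condition on everything except these bits, and suppose there are $J$ of them. Shifting their binomial sum by one costs its largest point probability, which is at most $(J+1)^{-1/2}$. Since $J$ is binomial with parameters $M$ and $\epsilon$, we have $\mathbb E[(J+1)^{-1}]\le[\epsilon(M+1)]^{-1}$. Jensen's inequality finishes the proof. ∎

By the triangle inequality, these bounds add when several shifts $\pm v$ are combined.

### 4.2 The Ising Model in Any Dimension

Take the same energy in a cube of $V$ sites in $\mathbb Z^d$, with $d\ge2$. Let $x_*=2(d-1)/h$ be the classical critical side. Draw $\sigma$ from the Gibbs measure conditioned on every nearest-neighbor cluster having at most $x_*^d$ sites.

Fix $2\le r\le x_*$ and a cube $Q\subset\Lambda$ of any fixed side at least $r$. Form $\sigma^*$ by emptying all sites within sup-norm distance $r$ of $Q$ and then filling $Q$. Put $e(x)=2dx^{d-1}-hx^d$.

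**Theorem 2.** *As $\beta\to\infty$,*
$$d_{\rm TV}\big(N_r(\sigma),N_r(\sigma^*)\big)\to\begin{cases}1&\text{if }Ve^{-\beta e(r)}\to0,\\0&\text{if }Ve^{-\beta e(r)}\to\infty.\end{cases}$$

*Proof.* The Loomis–Whitney inequality [18] implies $|\partial\gamma|\ge2d|\gamma|^{(d-1)/d}$. Thus $E(\gamma)\ge e(|\gamma|^{1/d})$, and $e$ increases on $[0,x_*]$.

Deleting a cluster preserves the conditioning, so a given $\gamma$ is a cluster with probability at most $e^{-\beta E(\gamma)}$. Only finitely many shapes are allowed. It follows that a given site is occupied with probability $o(1)$, and that $\sigma$ contains a full window with probability at most $CVe^{-\beta e(r)}$. Since $\sigma^*$ always contains a full window, the first case follows.

For the second case, the neighborhood of $Q$ is empty with probability $1-o(1)$, and then $N_r(\sigma^*)=N_r(\sigma)+N_r(Q)$. So it suffices to compare $N_r(\sigma)$ with $N_r(\sigma)+N_r(Q)$.

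Place at least $cV$ disjoint cells of side $3r$ in $\Lambda$. Call a cell *active* if it is empty or holds exactly one of the boxes $F_I$ of Lemma 1, at a fixed position in its central block. By Markov's inequality, at least half of the cells are active with probability $1-o(1)$.

Condition on the set of active cells and on $\sigma$ outside them. Their contents are then independent and identically distributed, with probabilities proportional to their Boltzmann weights. The histogram is a fixed vector plus the sum of their histograms.

The energy of a box is nondecreasing in each side while all sides are at most $x_*$. Hence $0<E(F_I)\le e(r)$, and every possible content has probability at least $ce^{-\beta e(r)}$. By Lemma 4, a shift by $N_r(F_I)$ costs at most $C(Ve^{-\beta e(r)})^{-1/2}$. By Lemma 1, $N_r(Q)$ is a fixed integer combination of these shifts. ∎

### 4.3 Atomistic Models at Any Temperature

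Now let $\sigma$ be a set of atoms in a cube of volume $V$ in $\mathbb R^d$, with all distances larger than a hard-core diameter $b>0$. Fix a cutoff $R>b$, and let $\sigma_x$ denote the relative positions of the atoms within distance $R$ of atom $x$. We assume the following.

1. The energy is $\sum_xU(\sigma_x)$ with $U$ bounded and measurable, as for a Behler–Parrinello potential [19] with an added hard core.
2. The pooled feature is $\Phi(\sigma)=\sum_x\varphi(\sigma_x)\in\mathbb R^k$. Here $\varphi$ is bounded, and $\Phi$ is continuously differentiable in the positions.
3. The ensemble is grand canonical, at any temperature and activity, and is conditioned on a nonempty metastable set. This set is closed under deleting atoms. It is also closed under adding at most $N_0$ atoms farther than $R$ from all existing ones, where $N_0$ is the most atoms that fit in a set of diameter $2R$.

Assumption 2 covers sum, mean and softmax pooling of smooth message-passing features, since the last two are ratios of sums. Assumption 3 holds if one forbids clusters of more than $N\ge N_0$ atoms, with bonds shorter than $R$.

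Form $\sigma^*$ by replacing the atoms in a fixed ball $\Omega$ with any seed that respects the hard core. The seed may depend on the atoms within $2R$ of $\Omega$.

**Theorem 3.** *There is a constant $C$, independent of $V$, such that*
$$d_{\rm TV}\big(\Phi(\sigma),\Phi(\sigma^*)\big)\le CV^{-1/2}.$$

*Proof.* We first break the seed into fragments. Möbius inversion gives
$$\Phi(\sigma)=\sum_{A\subset\sigma}\ \sum_{F\subset A}(-1)^{|A\setminus F|}\Phi(F).$$
If $A$ has diameter above $2R$, then each $x\in A$ is farther than $R$ from some $y\in A$. The contribution of $x$ to the inner sum cancels on adding or removing $y$, so that sum vanishes.

Therefore $v=\Phi(\sigma^*)-\Phi(\sigma)$ is a signed sum of boundedly many terms $\Phi(F)$, each with $F$ of diameter at most $2R$. Moreover, $v$ is determined by the atoms within $2R$ of $\Omega$.

Next, for large $V$, place at least $cV$ disjoint congruent cells farther than $2R$ from $\Omega$. Give each a central open ball of radius $3R^2/b$, its *core*, at distance more than $R$ from the exterior of the cell. Call a cell active if it has at most $N_0$ atoms, all in the core.

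Given its exterior, a cell is empty with probability bounded below. Indeed, emptying it is always allowed, and both its number of atoms and its effect on the energy are bounded. The number $M$ of active cells thus dominates a binomial variable with mean at least $cV$, so $\mathbb E[(M+1)^{-1/2}]\le CV^{-1/2}$.

Condition on the set of active cells and on the atoms outside them. This fixes $v$. By assumptions 1 and 3, the contents of the active cells are independent and identically distributed. For each $j\le N_0$, their density is bounded below on the open set $O_j$ of admissible $j$-atom configurations in the core. Thus $\Phi(\sigma)$ is a constant plus a sum of $M$ independent copies of $Y=\Phi(\text{content})$.

Let $W\subset\mathbb R^k$ be the span of all partial derivatives of $\Phi$ on the sets $O_j$, and let $s=\dim W$. Two kinds of shift are inexpensive.

- Let $\varphi_0$ be the feature of an isolated atom. Then $Y$ takes each of the values $0$ and $\varphi_0$ with positive probability. By Lemma 4, a shift by $\pm\varphi_0$ costs at most $C(M+1)^{-1/2}$.
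- If $s\ge1$, choose $s$ configurations, and one partial derivative at each, that form a basis of $W$. Near these configurations, $(F_1,\dots,F_s)\mapsto\sum_i\Phi(F_i)$ is a submersion into a translate of $W$. The law of $Y_1+\dots+Y_s$ therefore dominates a positive multiple of Lebesgue measure on a ball in that translate. Applying Lemma 4 to blocks of $s$ cells shows that every shift in $W$ below a fixed length costs at most $C(M+1)^{-1/2}$.

Finally, take a fragment $F$ with $j$ atoms. Put one atom at the center of the core and dilate about it by factors from $1$ to $R/b$. This path stays in $O_j$ and ends with all atoms isolated. Hence $\Phi(F)-j\varphi_0$ lies in $W$, and its length is uniformly bounded.

It follows that $v$ is a sum of boundedly many inexpensive shifts. Averaging over the conditioning completes the proof. ∎

## 5. Potential Future Research Directions

We close with the questions that these results leave open.

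### 5.1 Sharper Finite-Size Estimates

Theorem 1 is restricted to two dimensions and low temperature, and it determines rates only up to constants. It also leaves the exponent of $\lambda_r$ undetermined for $E_r'<\beta^{-1}\ln V<E_r$, an interval of width $2-hr$ when $r<\ell$.

Theorem 3 holds at any temperature, but its proof uses cavities, so its constant is enormous in a dense liquid. It rules out transfer to arbitrarily large boxes without predicting the size at which a given network fails. It also does not cover maximum pooling off the lattice.

### 5.2 Transferable Reaction Coordinates

The lattice thresholds are exponentially large in the energy of a window-sized droplet. Our results are therefore consistent with the success of learned coordinates in modest boxes [4–7]. They also show that such success does not establish transferability.

Coordinates that search for clusters, or that are anchored to a chosen region, lie outside the class studied here. Rate methods that run the true dynamics for a finite time can also correct a poor coordinate. How much time they need in the regime of Theorem 1(c) is an open question.

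### 5.3 Summary

We have shown that the receptive field and the volume together decide whether a pooled network can describe nucleation. In the two-dimensional Ising model, counting spanned windows gives the correct barrier with a receptive field at most one lattice spacing above the smallest possible (Section 3). When droplets that fill the receptive field are common, no pooled network gives the correct variational rate or reliably identifies a seed (Sections 3 and 4). Additional width or training cannot remove this error.

## Data Availability

This work is analytical and uses no simulations or data.
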